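\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Weff}{W_{\rm eff}}
\begin{document}
\begin{titlepage}
\vskip 2.5cm
\begin{center}
{\LARGE \bf The Galois Group of the Exact Superpotential}\\
\smallskip
{\LARGE \bf in Theories with Flavors}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{3cm}
\begin{abstract}
We determine the Galois group of the exact superpotential of the ${\cal N}=1$ $U(N_c)$ theory with one adjoint, a tree level polynomial of any degree and $1\le N_f\le 2N_c$ flavors of generic masses. The group is a direct product over the rank $r$ of the low energy gauge group. For $1\le r<N_c$ the factor is the full symmetric group on the vacua of that rank, and each of its elements is realized by continuation in the instanton factor alone. For $r=N_c$ the factor depends on the degree of the polynomial, and we find it in all cases. This strengthens the known fact that Higgs and confining vacua are connected. It also shows that for $1\le r<N_c$ the superpotential can be expressed by radicals only for a quadratic tree level polynomial with $N_c=2$ and $N_f\le2$. We check the result directly in the three smallest cases.
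\end{abstract}
\end{titlepage}

Argurio, Campos, Ferretti and Heise~\cite{ACFH} showed how fundamental matter enters the matrix model prescription of Dijkgraaf and Vafa~\cite{DV}, through diagrams with one boundary. For gauge group $U(N_c)$, an adjoint of mass $M$, and $N_f$ flavors of mass $m$ with Yukawa coupling $g$, their glueball superpotential can be written as
\beq
W_{DV}=N_cS\Big(1-\log\frac{S}{\Lambda^3}\Big)+N_fS\Big(\log p+\frac{1-p}{2p}\Big),
\qquad p=\frac{1+\sqrt{1-4\alpha S}}{2},
\label{acfh}
\eeq
with $\alpha=g^2/(m^2M)$. They tested it for $N_c=2$, $N_f=1$, where the vacua are the roots of a cubic. The prescription has since been extended and derived in field theory for general masses and a general polynomial in the adjoint~\cite{McG,DJ,Seiberg,CSW,FW}.

Less is known about the function that remains once $S$ is eliminated. It is algebraic, with one branch for each vacuum, and loops in the space of couplings permute the branches. Cachazo, Seiberg and Witten~\cite{CSW} explained how Higgs and confining vacua are joined when a pole passes through a cut, see also~\cite{BFHN,AFOS}. Ferrari~\cite{F1} proved that they belong to one phase by showing that the polynomial satisfied by $S$ is irreducible. This says that the group of permutations is transitive on these vacua. Bourget and Troost~\cite{BT} studied the group itself, as a Galois group, in examples of mass deformed superconformal theories. (The Galois symmetry of~\cite{F2} is a different group, which permutes the eigenvalues of the adjoint within one phase.) To our knowledge the group has not been determined for general $N_c$ and $N_f$. Our purpose is to determine it.

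We take $N_c\ge2$, $1\le N_f\le 2N_c$ and
\beq
W_{tree}=\mathrm{tr}\,W(\Phi)+\sum_f Q_f(\Phi-m_f)\tilde Q^f,\qquad W'(z)=\prod_{i=1}^d(z-a_i),
\eeq
with $W(0)=0$. An overall factor in $W$ would only multiply the effective superpotential. Let $B(z)=\prod_f(z-m_f)$ and let $q$ be the instanton factor. The couplings are $q$, the $m_f$ and the coefficients of $W'$, and $\mathbb K$ is the field of rational functions of them.

Our only physical input is the standard description of the vacua~\cite{CSW,FW}. A vacuum with low energy gauge group $U(1)^r$, $1\le r\le\min(d,N_c)$, is a triple of polynomials $P,H,D$, where $D$ is monic of degree $2r$ with simple zeros. With $y=\sqrt D\sim z^r$ at infinity, they satisfy
\begin{gather}
P^2-H^2D=4qB,\qquad Y\equiv\tfrac12(P+Hy)=z^{N_c}+O(z^{N_c-1}),\label{sw}\\
\oint z^k\,\frac{W'(z)}{y}\,dz=0,\qquad k=0,\dots,r-1,\label{mm}
\end{gather}
where the contour is a large circle. Equation (\ref{sw}) is the factorization of the Seiberg-Witten curve. Equation (\ref{mm}) says that $y^2=D$ is also the reduced curve of the matrix model. The superpotential in the vacuum is
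\beq
\Weff=\frac1{2\pi i}\oint W(z)\,\frac{Y'(z)}{Y(z)}\,dz .
\eeq
For $N_f\ge N_c$ there are also vacua of rank zero. In these $\Weff$ is a sum of $N_c$ of the values $W(m_f)$, and we leave them aside.

Let $V_r$ be the set of vacua of rank $r$. For generic couplings it has
\beq
v_r=\binom dr\sum_{k=0}^{\min(N_f,N_c-r)}\binom{N_f}{k}\binom{N_c-k+r-1}{2r-1}
\label{count}
\eeq
elements. This is the usual semiclassical count~\cite{F1}, and we rederive it below. The equations are algebraic, so the vacua form an unramified covering of the complement of a hypersurface $Z$ in the space of couplings. The monodromy group $G$ of this covering is the Galois group, over $\mathbb K$, of the field generated by the coefficients of $P,H,D$ in all the vacua~\cite{Harris}. We are going to prove that
\beq
G=G_{N_c}\times\prod_{r=1}^{\min(d,N_c-1)}\Sym(V_r),
\label{main}
\eeq
where $\Sym(V_r)$ is the group of all $v_r!$ permutations of $V_r$. The factor $G_{N_c}$ acts on the vacua of rank $N_c$. It is trivial for $d\le N_c$. For $d>N_c$ it depends on $e=d+N_f-2N_c$:
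\beq
G_{N_c}=\begin{cases}
S_d\ \text{acting on subsets with $N_c$ elements},& e\le0,\\
\Sym(V_{N_c}),& e\ge1 .
\end{cases}
\label{top}
\eeq
We also prove that loops in $q$ alone, with the other couplings fixed and generic, generate the same group, except that they act trivially on $V_{N_c}$ when $e<0$. Finally we show that $\Weff$ takes $v_r$ distinct values on $V_r$, so that (\ref{main}) is the Galois group of the superpotential itself. For example, $N_c=3$, $N_f=2$ and a cubic $W$ give $S_{16}\times S_6$.

As is common for enumerative problems~\cite{Harris}, the method is to find a transposition and then to rule out any invariant partition of the vacua. Both are done at small $q$, where the equations can be brought to a simple exact form.

\bigskip

We begin with this reduction. Suppose that the points $a_i$ and $m_f$ are all distinct. A classical vacuum of rank $r$ is labeled by a set $I\subset\{1,\dots,d\}$ of $r$ elements, which we call its support, by integers $N_i\ge1$ for $i\in I$, and by a set $A$ of Higgsed flavors, with $\sum N_i+|A|=N_c$. Draw a small fixed disc $\Delta_i$, with boundary $\gamma_i$, around each $a_i$ with $i\in I$. For $c_i$ near $a_i$ and $s_i$ near zero, set
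\beq
D=\prod_{i\in I}\big((z-c_i)^2-4s_i\big),\qquad z=c_i+u_i+\frac{s_i}{u_i},
\label{curve}
\eeq
where $u_i(z)$ is the branch that behaves as $z$ at infinity. Over $\Delta_i$ the curve is an annulus with coordinate $u_i$. A bar will denote the exchange of its sheets, $u_i\to s_i/u_i$.

The polynomials $p_i=\prod_{j\in I\setminus i}(z-c_j)$ are a basis of the polynomials of degree less than $r$, and $p_i/y=1/(z-c_i)$ at $s=0$. Hence (\ref{mm}) reads
\beq
\frac1{2\pi i}\oint\frac{p_iW'}{y}\,dz=W'(c_i)+O(s)=0,\qquad i\in I.
\label{centers}
\eeq
By the implicit function theorem this fixes holomorphic functions $c_i=a_i+O(s)$.

To solve (\ref{sw}), write $Y=Y_0e^{\varphi}$ with
\beq
Y_0=\prod_{i\in I}Y_i\,\prod_{f\in A}(z-m_f),\qquad Y_i=u_i^{N_i}.
\eeq
On $\Delta_i$ we have
\beq
Y_0\bar Y_0=\frac{\sigma_iB}{K_i},\qquad \sigma_i=s_i^{N_i},\qquad K_i=\frac{B}{(Y_0/Y_i)^2}.
\label{unit}
\eeq
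The function $K_i$ has no zeros in $\Delta_i$ and is holomorphic in $z$ and in the parameters, also at $s=0$. The condition $Y\bar Y=qB$ becomes $\varphi+\bar\varphi=h_i$, where $h_i=\lambda_i+\log K_i$ and $\lambda_i$ is a constant with $e^{\lambda_i}=q/\sigma_i$. This is a classical boundary value problem, solved by
\beq
\varphi(z)=\frac{y(z)}{4\pi i}\sum_{j\in I}\oint_{\gamma_j}\frac{h_j(\zeta)\,d\zeta}{y(\zeta)\,(z-\zeta)}
\eeq
for $z$ outside the discs. Indeed, continuing $z$ into $\Delta_i$ picks up a residue, so that there $\varphi$ is $h_i/2$ plus $y$ times a holomorphic function. The solution vanishes at infinity if and only if
\beq
\sum_{j\in I}\oint_{\gamma_j}\frac{p_i\,h_j}{y}\,dz=0,\qquad i\in I.
\label{moments}
\eeq
This is a linear system for the $\lambda_j$ whose matrix is $2\pi i\,\delta_{ij}+O(s)$. Its solution is holomorphic, $\lambda_i=-\log K_i(c_i)+O(s)$. We are left with
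\beq
\sigma_i=q\,U_i,\qquad U_i=K_i(c_i)+O(s),
\label{red}
\eeq
where the $U_i$ are holomorphic and do not vanish.

Every small solution of (\ref{centers}) and (\ref{red}) with $q\ne0$ is a vacuum. To see this, put $P=Y+qB/Y$ and $H=(Y-qB/Y)/y$. Outside the discs the only zeros of $Y$ are simple zeros at masses, so $P$ and $H$ are holomorphic there. Inside the discs they equal $Y+\bar Y$ and $(Y-\bar Y)/y$, which are holomorphic in $z$. They grow polynomially, so they are polynomials, and (\ref{sw}) holds.

Conversely, all vacua at small $q$ arise in this way. Take a sequence of vacua with $q\to0$, along which the $a_i$ and $m_f$ converge to distinct points. If the zeros of $P,H,D$ are unbounded, rescale $z$ so that their largest modulus is one. Then $W'\to z^d$ and $B\to z^{N_f}$, and the rescaled $q$ still tends to zero because $N_f\le2N_c$. In either case a subsequence has monic limits with $P_0^2=H_0^2D_0$. Thus $D_0=E^2$ and $P_0=H_0E$ for a monic $E$, and (\ref{mm}) shows that $E$ divides the limit of $W'$. Away from the zeros of $E$ the function $Y$ is holomorphic and converges to $P_0$. Since $Y\bar Y=qB$, it can vanish there only at the masses, and only to first order. By Hurwitz's theorem the zeros of $P_0$ are zeros of $E$ or limits of masses. In the rescaled case all zeros of $P_0,H_0,D_0$ would then be at the origin, which is a contradiction. Therefore the zeros are bounded and
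\beq
P_0=\prod_{i\in I}(z-a_i)^{N_i}\prod_{f\in A}(z-m_f),\qquad E=\prod_{i\in I}(z-a_i)
\label{limit}
\eeq
for some label $(I,N_i,A)$. So $D$ has the form (\ref{curve}). The ratio $Y/Y_0$ has no zeros or poles outside the discs or on the annuli, and it tends to one on each $\gamma_i$. It therefore has a single valued logarithm $\varphi$ that vanishes at infinity. On $\Delta_i$ the function $\varphi/y$ is $h_i/2y$ plus a holomorphic function, and at infinity it is $O(z^{-r-1})$. This gives (\ref{moments}), and hence (\ref{red}).

For each choice of roots $\varepsilon_i=q^{1/N_i}$, the equations $s_i=\varepsilon_iU_i^{1/N_i}$ have exactly one small solution. Each label thus carries $\prod N_i$ vacua, and we call this set a \emph{cell}. Summing over labels gives (\ref{count}) on an open set of couplings, and therefore generically. The description is uniform on compact sets of distinct $a_i,m_f$, so moving these points at small $q$ preserves the cells. In the loops used below, the couplings that do not move are generic, $q$ is chosen last and small enough, and all paths avoid $Z$.

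\bigskip

Our next task is to find the monodromy when a mass approaches a critical point of $W$. This is the process considered in~\cite{CSW,AFOS}, and we need to follow all the vacua through it at once. Let $m_1$ range over a small fixed disc around $a_1$. For vacua with $1\notin I$ the equations above remain valid throughout the disc. Their solutions are holomorphic in $m_1$ and have no monodromy.

For $1\in I$, introduce $x$ and $\tilde x$ by
\beq
x\tilde x=s_1,\qquad x+\tilde x=m_1-c_1 .
\eeq
Choose $n\ge1$, integers $N_j\ge1$ for $j\in I\setminus1$, and a set $A'$ of flavors other than the first, with $n+\sum N_j+|A'|=N_c$. Build $Y_0$ from $A'$ and from
\beq
Y_1=u_1^{n-1}(u_1-x),\qquad Y_1\bar Y_1=-x^n\tilde x^{n-1}(z-m_1).
\eeq
The first relation in (\ref{unit}) then holds with $\sigma_1=x^n\tilde x^{n-1}$ and with the nonvanishing function $K_1=-B/[(z-m_1)(Y_0/Y_1)^2]$. The derivation of (\ref{red}), and the proof that its solutions are vacua, are unchanged. For each choice of the roots $\varepsilon=(\varepsilon_j)_{j\ne1}$ we solve for the $s_j$, $j\neq1$, and obtain a curve in the $(x,\tilde x)$ plane together with a function on it:
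\beq
x^n\tilde x^{n-1}=q\,U_1(x,\tilde x,\varepsilon),\qquad
m_1=\mu+x+\tilde x+O(x\tilde x,\,\varepsilon x,\,\varepsilon\tilde x).
\label{local}
\eeq
Here $\mu=a_1+O(\varepsilon)$ does not depend on $x,\tilde x$, and the value of $U_1$ at the origin is
\beq
U_1^0=-\frac{\prod_{f\ge2}(a_1-m_f)}{\prod_{j\in I\setminus1}(a_1-a_j)^{2N_j}\prod_{f\in A'}(a_1-m_f)^2}.
\label{uzero}
\eeq

Solve the second equation in (\ref{local}) for $\tilde x$. At $q=\varepsilon=0$ and $m_1=a_1$ the first equation then has a zero of order $2n-1$ in $x$. By Weierstrass preparation the curve has $2n-1$ sheets over the disc, and we call these vacua a \emph{family}. At fixed $m_1\ne a_1$ and $q\to0$, there are $n$ sheets with $x\to0$, which lie in the cell with $N_1=n$ and $A=A'$. The other $n-1$ have $\tilde x\to0$ and lie in the cell with $N_1=n-1$ and $A=A'\cup\{1\}$. As the roots $\varepsilon$ vary, the families fill these cells, so they account for all vacua with $1\in I$.

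A family with $n=1$ has a single sheet. For $n\ge2$, a critical point of $m_1$ on the curve satisfies $n/x=(n-1)/\tilde x$ up to a factor close to one. Both $x$ and $\tilde x$ are therefore of the order of $\theta=(qU_1^0)^{1/(2n-1)}$. Put $x=\theta X$, $\tilde x=\theta\tilde X$ and $m_1=\mu+\theta\nu$. As $q\to0$, (\ref{local}) converges on compact sets to
\beq
X^n\tilde X^{n-1}=1,\qquad \nu=X+\tilde X .
\eeq
This curve is connected, since it is parametrized by $X=\tau^{n-1}$, $\tilde X=\tau^{-n}$. The function $\nu=\tau^{n-1}+\tau^{-n}$ has $2n-1$ nondegenerate critical points, at $\tau^{2n-1}=n/(n-1)$, and their critical values are distinct. These properties persist at small $q$. The family thus has exactly $2n-1$ simple branch points, at
\beq
(m_1-\mu)^{2n-1}=\frac{(2n-1)^{2n-1}}{n^n(n-1)^{n-1}}\;q\,U_1^0\,\big(1+o(1)\big).
\label{branch}
\eeq
Loops in the disc act transitively on the family. This action is generated by transpositions, so it is that of the full symmetric group.

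A loop around one of the points (\ref{branch}) could in principle act on many families at once. To isolate one family, fix a rank $r<N_c$ and let
\[
n_0=N_c-r+1\ge2 .
\]
In all vacua of rank at least $r$ we have $n\le n_0$ and $N_j\le n_0$. In particular $\mu-a_1=O(|q|^{1/n_0})$, which is much smaller than $|q|^{1/(2n_0-1)}$. The branch points of families with $n<n_0$ are thus at a distance $o(|q|^{1/(2n_0-1)})$ from $a_1$. Equality $n=n_0$ forces the rank to be $r$, all $N_j=1$ and $A'=\emptyset$. There is one such \emph{extremal} family for each support containing $1$. Its branch points are at a distance of order $|q|^{1/(2n_0-1)}$. By (\ref{uzero}) and (\ref{branch}) they differ for different supports when the $a_j$ are generic. We conclude:
\begin{quote}
$(\ast)$ A small loop around a branch point of an extremal family exchanges two vacua of rank $r$ and fixes every other vacuum of rank at least $r$. These transpositions generate all permutations of that family.
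\end{quote}
The same analysis applies to any pair $(a_i,m_f)$.

\bigskip

We now show that $G$ induces every permutation of $V_r$ for $r<N_c$. Call two vacua of rank $r$ equivalent if they are equal or if $G$ induces their transposition on $V_r$. This is an equivalence relation, and $G$ permutes its classes. An element of $G$ that sends one member of a class into that class therefore preserves the whole class. We must prove that there is only one class.

Fix a support $I$ and $i\in I$. Let $C$ be the cell with $N_i=n_0$, all other $N_j=1$ and $A=\emptyset$. For every flavor $f$ it is contained in the extremal family of the pair $(a_i,m_f)$. By $(\ast)$, $C$ and all these families lie in one class $\cal B$.

Consider the loops that bring $m_f$ close to $a_j$, with $j\in I$, move it in the small disc, and bring it back. If $j\ne i$, each vacuum of $C$ is a family with $n=1$ and is fixed. If $j=i$, the vacua of $C$ stay in their extremal family. In both cases the loops preserve $\cal B$. They act transitively on every family, so $\cal B$ is a union of families. Now take two cells that differ by the move
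\beq
(N_j,\ f\notin A)\ \longleftrightarrow\ (N_j-1,\ f\in A),\qquad N_j\ge2 .
\label{move}
\eeq
Their union is a union of families, each of which meets both cells. If one of the two cells lies in $\cal B$, so does the other.

These moves connect every cell with support $I$ to $C$. We first empty $A$ into $N_i$. We then lower each other $N_j$ to one, passing one unit at a time to the first flavor and from there to $N_i$. Hence $\cal B$ contains all vacua with support $I$. For $r=d$ this completes the argument.

For $r<d$ we must also change the support. Let $a_1$ and $a_2$ approach each other,
\beq
W'(z)=\big((z-b)^2-t\big)\,w(z),\qquad w(z)=\prod_{j\ge3}(z-a_j),
\label{collide}
\eeq
with $t$ in a small fixed disc around zero. The branch point that we need is known from the cubic model~\cite{F0}. Take $J\subset\{3,\dots,d\}$ with $r-1$ elements. Place one cut near $b$, with center $c_1=b+\xi$ and $N_1=n_0$, and one near each $a_j$, $j\in J$, with $N_j=1$. Let $A=\emptyset$.

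The derivation of (\ref{red}) did not use that the zeros of $W'$ are simple. Equation (\ref{centers}) can no longer be solved for $c_1$, but it can be solved for $t$ and the $c_j$, $j\in J$. When $s_j=0$ for all $j\in J$, its first component is
\beq
W'(c_1)+s_1W'''(c_1)+O(s_1^2)=0,
\eeq
and $W'''(b)=2w(b)$ at $t=0$. For each root $\epsilon$ of $\epsilon^{n_0}=q$, equation (\ref{red}) gives $s_1=\epsilon\,U_1^{1/n_0}$ and $s_j=O(\epsilon^{n_0})$. Since $n_0\ge2$, we obtain
\beq
t=\xi^2+2\kappa\epsilon+O(\epsilon\xi,\epsilon^2),\qquad
\kappa^{n_0}=\frac{B(b)}{\prod_{j\in J}(b-a_j)^2}\ne0 .
\eeq
This is a double cover of the $t$ disc with one branch point, at $t=2\kappa\epsilon+O(\epsilon^2)$. At fixed $t\ne0$ and $q\to0$ its sheets have $\xi\to\pm\sqrt t$. One is a vacuum with support $J\cup\{1\}$ and the other has support $J\cup\{2\}$.

The $n_0\ge2$ choices of $\epsilon$ give distinct branch points. A loop around just one of them fixes a vacuum with support $J\cup\{1\}$, and so preserves its class. It also sends another vacuum with that support to one with support $J\cup\{2\}$. The two supports therefore belong to the same class. Any two supports are connected by exchanging one element at a time. So there is a single class, and $G$ induces $\Sym(V_r)$ on $V_r$.

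\bigskip

The vacua of rank $N_c$ need a separate treatment, and we may assume $d>N_c$. Here $H$ is a constant and there is one vacuum for each support. Let $\hat P$ be $P$ divided by its leading coefficient, which is $1$ for $N_f<2N_c$ and $1+q$ for $N_f=2N_c$. Write $[\,\cdot\,]_+$ for the polynomial part at infinity. Equation (\ref{mm}) says that $W'/\sqrt{P^2-4qB}$ is a polynomial up to $O(z^{-N_c-1})$. Multiplying by $P$, we see that this holds if and only if $\hat P$ divides
\beq
L=\Big[W'\Big(1-\frac{4qB}{P^2}\Big)^{-1/2}\Big]_+=W'+2q\Big[\frac{BW'}{\hat P^2}\Big]_++O(q^2).
\label{L}
\eeq
The function $BW'/\hat P^2$ grows as $z^e$. Thus $L=W'$ exactly for $e<0$, and $L=W'+2q$ exactly for $e=0$. In both cases a vacuum is a choice of $N_c$ roots of a general monic polynomial of degree $d$. This proves the first line of (\ref{top}).

For $e\ge1$ we use (\ref{collide}) again. If the support contains both or neither of $1,2$, then $\hat P$ and $W'/\hat P$ are coprime at $q=t=0$. By the implicit function theorem such a vacuum is holomorphic in $t$. For the supports $J\cup\{1\}$ and $J\cup\{2\}$, let $b+\xi$ be the zero of $\hat P$ near $b$. We require $L$ to vanish at the zeros of $\hat P$, and solve for $t$ and the other zeros. This gives
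\beq
t=\xi^2+2q\,\frac{T_J(b)}{w(b)}+O(q\xi,q^2),\qquad
T_J=\Big[\frac{Bw}{\prod_{j\in J}(z-a_j)^2}\Big]_+ .
\label{TJ}
\eeq
The polynomial $T_J$ does not depend on $b$, and it begins
\beq
T_J=z^e+\Big(2\sum_{j\in J}a_j-\sum_{j\ge3}a_j-\sum_fm_f\Big)z^{e-1}+\dots
\eeq
For generic couplings the values $T_J(b)$ are therefore nonzero and distinct. Each $J$ has its own branch point, and a loop around it acts on $V_{N_c}$ as the transposition of $J\cup\{1\}$ and $J\cup\{2\}$. The same holds for any pair of critical points. These transpositions generate $\Sym(V_{N_c})$, which proves the second line of (\ref{top}).

\bigskip

We can now put the ranks together and treat the loops in $q$ at the same time. Over a Zariski open set of the other couplings, the complement of $Z$ is a locally trivial fibration whose fiber is a punctured $q$ plane. Loops in $q$ thus generate a normal subgroup $G^0$ of $G$.

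Each loop in $(\ast)$ is a meridian of an irreducible component of $Z$. By (\ref{branch}) the position of this component depends on $q$, so it meets a generic $q$ plane transversally. All meridians of an irreducible hypersurface are conjugate, and $G^0$ is normal. Hence the permutations in $(\ast)$ belong to $G^0$.

For $r<N_c$, consider the elements of $G^0$ that act trivially on all ranks above $r$. They form a normal subgroup of $G$. Its image in $\Sym(V_r)$ is normal and contains a transposition by $(\ast)$, so it is all of $\Sym(V_r)$. By induction on $r$, starting from $r=1$, the group $G^0$ contains $\prod_{r<N_c}\Sym(V_r)$. It follows that $G$ and $G^0$ are each the product of this subgroup with their image on $V_{N_c}$. This proves (\ref{main}).

It remains to find the image of $G^0$ on $V_{N_c}$. For $e\ge1$ it is $\Sym(V_{N_c})$, because the branch points of (\ref{TJ}) also depend on $q$. For $e=0$ it is $S_d$, because a generic $W'$ has simple critical points with distinct values, so that the monodromy of $W'+2q$ is transitive and generated by transpositions. For $e<0$ the polynomial $\hat P$ does not depend on $q$ and the image is trivial.

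Finally we return to the superpotential. By (\ref{limit}),
\beq
\Weff\to\sum_{i\in I}N_iW(a_i)+\sum_{f\in A}W(m_f)\qquad(q\to0).
\eeq
For $r=N_c$ these limits are distinct, since the critical values of a generic $W$ are independent. For $r<N_c$ the move (\ref{move}) changes the limit by $W(m_f)-W(a_j)\ne0$, so $\Weff$ is not constant on $V_r$. If two of its branches coincided, the action of $\Sym(V_r)$ would make all of them coincide. Hence in every rank the polynomial
\beq
\Pi_r({\cal W})=\prod_{\omega\in V_r}\big({\cal W}-\Weff(\omega)\big)
\eeq
has distinct roots. It is irreducible of degree $v_r$ over $\mathbb K$, and its Galois group is the corresponding factor of (\ref{main}). This completes the proof.

\bigskip

Two consequences hold for $1\le r<N_c$ and do not follow from irreducibility alone. The first concerns closed formulas. By Galois' criterion, $\Weff$ can be expressed by radicals if and only if $v_r\le4$. The terms $k=0,1$ of (\ref{count}) give $v_r\ge\binom dr(2r+N_f)$, so this requires $r=d=1$ and $N_f\le2$. In that case $v_1\ge N_c+N_f(N_c-1)$, which leaves
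\beq
d=1,\qquad N_c=2,\qquad N_f=1\ \text{or}\ 2,
\eeq
with $v_1=3$ and $v_1=4$. The example tested in~\cite{ACFH} is thus one of only two that can be solved by radicals. In all the others the monodromy is not solvable, so by~\cite{Khov} allowing integrals and exponentials does not help.

The second concerns relations between vacua. Suppose that $\sum_\omega k_\omega\Weff(\omega)\in\mathbb K$, with $k_\omega\in\mathbb K$ and the sum running over the ranks $1\le r<N_c$. Applying the transposition of two vacua of equal rank gives
\[
(k_\omega-k_{\omega'})\big(\Weff(\omega)-\Weff(\omega')\big)=0 ,
\]
so $k_\omega$ depends only on the rank. The only linear relations are therefore the sum rules $\sum_{\omega\in V_r}\Weff(\omega)\in\mathbb K$. In particular, the domain wall central charges $\Weff(\omega)-\Weff(\omega')$ within one rank are all distinct. They are the branches of a single algebraic function of degree $v_r(v_r-1)$.

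Let us compare (\ref{main}) with a direct computation in the smallest cases. For $W=z^2/2$ the curve is $z=u+s/u$, and the divisor of $Y$ forces $Y=u^{N_c-N_f}\prod_f(u-x_f)$. The vacuum equations and the superpotential are
\beq
x_f(m_f-x_f)=s,\qquad s^{N_c-N_f}\prod_f(-x_f)=q,\qquad
\Weff=N_cs+\frac12\sum_fx_f^2 .
\label{onecut}
\eeq
Set $m_f=-m$, $x_f=-m(1-p)$, $s=S$ and $\Lambda^{3N_c}=qm^{N_f}$. Then (\ref{onecut}) becomes $S^{N_c}=\Lambda^{3N_c}p^{N_f}$, which is the stationarity condition of (\ref{acfh}) for $M=g=1$, and $\Weff$ is the stationary value of $W_{DV}$.

For $N_f=1$ and $N_c=2,3$, equation (\ref{onecut}) gives
\beq
x^2(x-m_1)=q,\qquad x^3(x-m_1)^2=-q .
\eeq
The first is the cubic of~\cite{ACFH} after a rescaling. In each equation a loop around $q=\infty$ is a full cycle, and the critical point other than $0$ and $m_1$ gives a transposition. The degrees are prime, so the groups are $S_3$ and $S_5$.

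For $N_c=N_f=2$ we have $x_1x_2=q$, and $x=x_1$ satisfies
\beq
x^4-m_1x^3+qm_2x-q^2=0 .
\label{quartic}
\eeq
As a quadratic in $q$ this has discriminant $x^2(4x^2-4m_1x+m_2^2)$, so it is irreducible over $\mathbb C(q)$ for generic masses. Its resolvent cubic is
\[
\rho^3+q(4q-m_1m_2)\rho+q^2(m_1^2-m_2^2).
\]
A root in $\mathbb C(q)$ would be a polynomial dividing $q^2$, and substitution shows that there is none for generic masses. The discriminant of the resolvent has a triple zero at $q=0$ and is not a square. The group is therefore $S_4$. All three cases agree with (\ref{main}), already for loops in $q$ alone.

The last example also shows that the assumption of generic masses cannot be dropped. At $m_1=m_2$ the quartic (\ref{quartic}) factors as $(x^2-q)(x^2-m_1x+q)$, according to whether the $U(2)$ flavor symmetry is preserved or broken. We have not determined the group on the loci where masses coincide.

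\end{document}
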